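\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\rt}{\mathbf{RT}}
\newcommand{\grt}{\mathbf{GRT}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rM}{\mathrm{M}}

\title{A Ramsey--Tur\'an problem for hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

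\begin{document}
\maketitle

\begin{abstract}
Keevash and Michaeli determined the maximum number of cliques in an $n$-vertex graph whose edges can be $q$-coloured with no matching of size $t_j$ in colour $j$, and proposed the same problem for hypergraphs. We determine the maximum number of edges in the $3$-uniform case, for all $n$ and $q$, provided that $\max t_j$ exceeds an absolute constant. The answer involves three constructions; the two from the graph case do not suffice in any uniformity $k\ge3$. For all $k$, $q$ and $t_1,\dots,t_q$ we determine the maximum number of edges when $n\ge\sum(t_j-1)+Ck\max t_j$, a range that is optimal up to the absolute constant $C$. In particular, among unions of $q$ intersecting families of $k$-sets, a union of stars is largest once $n\ge q+O(k)$. For large $q$ this was known only when $n\ge q+O(k^2)$.
\end{abstract}

\section{Introduction}
For matchings in graphs, the Ramsey problem was solved by Cockayne and Lorimer~\cite{CL75} and the Tur\'an problem by Erd\H{o}s and Gallai~\cite{EG59}. Omidi and Raeisi~\cite{OR24} combined these into one Ramsey--Tur\'an theorem. Keevash and Michaeli~\cite{KM25} extended it from edges to cliques, showing that one of two explicit graphs is always extremal. They also raised the problem for hypergraphs, where the Gallai--Edmonds theory behind their proof is unavailable. That problem is the subject of this paper.

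We identify a $k$-uniform hypergraph (\defn{$k$-graph}) $G$ with its set of edges, and write $\nu(G)$ for its matching number and $m_\ell(G)$ for its number of complete subgraphs on $\ell$ vertices. Let $\vt=(t_1,\dots,t_q)$ be a vector of positive integers. A \defn{colouring} of $G$ is a sequence $(G_1,\dots,G_q)$ of $k$-graphs with union $G$. It is \defn{$\vt$-free} if $\nu(G_j)<t_j$ for all $j$. For $\ell\ge k\ge2$ let
\[
 \grt^k_\ell(n\to\vt)=\max\{m_\ell(G):\ G\text{ is an $n$-vertex $k$-graph with a $\vt$-free colouring}\},
\]
and write $\rt^k=\grt^k_k$ for the case of edges. We order the colours so that $t_1\ge\dots\ge t_q$, and assume $q\ge2$ by appending $t_2=1$ if necessary. Throughout,
\[
 s_j=t_j-1,\qquad \Lambda=\Lambda_\vt=\sum_j s_j,\qquad z=n-\Lambda .
\]
By the theorem of Alon, Frankl and Lov\'asz~\cite{AFL86}, the complete $k$-graph has a $\vt$-free colouring exactly when $z\le(k-1)t_1$.

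Our first theorem concerns triples. With $u=z-t_1-t_2$, put
\begin{gather*}
 U_\rS=\binom z3,\qquad U_\rD=\binom{z+t_1-1}{3}-\binom{3t_1-1}{3},\\
 U_\rM=\binom u3+\binom u2(2t_1+2t_2-2)+u(2t_1-1)(2t_2-1).
\end{gather*}

\begin{theorem}\label{thm:three}
There is an absolute constant $z_0$ such that, for all $q$, $\vt$ and $n$ with $z\ge\max\{z_0,2t_1\}$,
\[
 \rt^3(n\to\vt)=\binom n3-\min\{U_\rS,U_\rD,U_\rM\}.
\]
Also, $\rt^3(n\to\vt)=\binom n3$ for $z\le2t_1$.
\end{theorem}

Thus every $n$ is covered once $t_1\ge z_0/2$. Our second theorem holds in every uniformity, and no parameter needs to be large.

\begin{theorem}\label{thm:linear}
For all $k\ge2$, $q$, $\vt$ and $n\ge\Lambda+10^5kt_1$,
\[
 \rt^k(n\to\vt)=\binom nk-\binom{n-\Lambda}{k}.
\]
The only extremal $k$-graph consists of all $k$-sets meeting a fixed set of $\Lambda$ vertices.
\end{theorem}

The formula fails at $n=\Lambda+(k-1)t_1$ when $t_1\ge2$, so the range is optimal up to the constant. For cliques we obtain a range that is still independent of $q$ and linear in $t_1$.

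\begin{theorem}\label{thm:cliques}
For $\ell\ge k\ge2$ there is $C=C(k,\ell)$ such that, if $\Lambda\ge\ell-k+1$ and $z\ge Ct_1$, then
\[
 \grt^k_\ell(n\to\vt)=\varphi_\ell(\Lambda,z):=\sum_{i<k}\binom zi\binom{\Lambda}{\ell-i}.
\]
\end{theorem}

The lower bounds all come from one family. Given $\vd\in[k]^q$, take disjoint vertex sets $A_j$ of size $d_jt_j-1$, and let $G_j$ consist of the $k$-sets with at least $d_j$ vertices in $A_j$. This colouring is $\vt$-free; call its union $G_{n,\vd}$. We refer to the $k$-sets that are not edges as \defn{missing}.

\paragraph{Sparse construction}
Take $\vd=(1,\dots,1)$. There are $\binom zk$ missing sets and $\varphi_\ell(\Lambda,z)$ cliques of order $\ell$.

\paragraph{Dense construction}
Take $\vd=(k,1,\dots,1)$, where $z\ge(k-1)t_1$. There are $\binom{z+t_1-1}{k}-\binom{kt_1-1}{k}$ missing sets. For $z=(k-1)t_1$ none is missing, which gives the last statement of Theorem~\ref{thm:three}.

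\paragraph{Majority construction}
For $k=3$ take $\vd=(2,2,1,\dots,1)$, where $z\ge t_1+t_2$. There are $U_\rM$ missing triples.

\medskip
For $k=2$ the first two constructions are the extremal graphs of~\cite{KM25}. For $k=3$ and $t_1=t_2=t\to\infty$, the majority construction beats both when $z/t$ tends to a limit in $(2,1+\sqrt{7/3})$. For $t_2\sim0.99t_1$, each of the three is best for some $n$.

The first two constructions are insufficient for every $k\ge3$. Let $t_1=t_2=t\to\infty$ and $z=(k-1)t+1$. The sparse construction misses $\Theta(t^k)$ sets and the dense one misses $\binom{kt-1}{k-1}\sim(kt)^{k-1}/(k-1)!$. However, $\vd=(k-1,2,1,\dots,1)$ misses only
\[
 (2t-1)\binom{(k-1)t-1}{k-2}\sim\frac{2((k-1)t)^{k-1}}{(k-1)!},
\]
and $2(k-1)^{k-1}<k^{k-1}$.

\subsection{Discussion and related results}
With one colour, $\rt^k$ is the subject of the Erd\H{o}s Matching Conjecture. Chi, Sun and Wang~\cite{CSW26} recently proved this conjecture for fixed $k$ and large matchings. For $k=3$ it is due to \L uczak and Mieczkowska~\cite{LM14} for large $n$, and to Frankl~\cite{Fra17} in general. We will use Frankl's theorem, which states that an $n$-vertex $3$-graph $H$ with $\nu(H)<t$ and $n\ge3t-1$ satisfies
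\begin{equation}\label{eq:frankl}
 |H|\le\max\left\{\binom{3t-1}{3},\ \binom n3-\binom{n-t+1}{3}\right\}.
\end{equation}
A $k$-graph with a $\vt$-free colouring has matching number at most $\Lambda$. Hence one-colour results show that the sparse construction is optimal for $n\ge(2k-1)\Lambda+k$ by~\cite{Fra13}, and for $n\ge(k+1)\Lambda$ with $\Lambda$ large by~\cite{CLZ26}. These bounds require $z$ to be of order $k\Lambda$. Theorem~\ref{thm:linear} requires only order $kt_1$, saving a factor of order $q$ when the $t_j$ are equal.

The case $\vt=(2,\dots,2)$ is a 1973 problem of Erd\H{o}s: how large can a union of $q$ intersecting families of $k$-sets be? Frankl and F\"uredi~\cite{FF86} showed that $q$ stars are not always best. Ellis and Lifshitz~\cite{EL19} proved that they are best for fixed $q$ and $n>2k+C(q)k^{2/3}$. For arbitrary $q$, Inozemtsev and Kupavskii~\cite{IK24} proved this for large $n>q+(2+\eps)k^2$. Theorem~\ref{thm:linear} gives it for $n\ge q+2\cdot10^5k$. Examples related to $G_{n,\vd}$ appear in~\cite{FF86,IK24}.

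On the Ramsey side, the Alon--Frankl--Lov\'asz Theorem has been extended to almost complete and other hosts~\cite{GGMS25,LTWY26,KM26}, and its extremal colourings are studied in~\cite{KLY26}. Theorem~\ref{thm:three} finds, for $k=3$, the exact number of edges that forces the Ramsey property.

\subsection{Proof outline}
We begin by deleting vertices that lie in every maximum matching of some colour (Section~\ref{sec:ess}). This leaves $z$ unchanged, and together with a theorem of Liu and Wang~\cite{LW20} it already yields Theorem~\ref{thm:cliques}.

For Theorem~\ref{thm:linear} (Section~\ref{sec:linear}) we count independent sets of all sizes. Harris's inequality bounds their generating function from below, one colour at a time. If few $k$-sets are missing, the Kruskal--Katona Theorem bounds all terms of degree at least $k$ from above. The lower terms are controlled by passing to suitable induced subgraphs. Correlation inequalities were applied to unions of intersecting families by Kleitman~\cite{Kle66}, and biased measures and influences by Ellis and Lifshitz~\cite{EL19}.

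The proof of Theorem~\ref{thm:three} has three stages.
\begin{enumerate}
\item We replace each colour by a fractional cover, as in~\cite{AFHRRS12,KM26}, and delete the vertices of total weight at least $1$. This is a fractional analogue of the decycling step of~\cite{KM25}.
\item We solve the fractional problem (Section~\ref{sec:frac}) by splitting each cover along an optimal fractional matching and examining three matching edges at a time. Averaging over triples of matching edges comes from the one-colour proofs in~\cite{FRR12,Fra17}, and duality is used to decompose cover weights in~\cite{CSW26}.
\item We obtain stability by compactness, as in~\cite{CLZ26,CSW26}, and deduce the exact result (Section~\ref{sec:exact}).
\end{enumerate}

\section{Essential vertices}\label{sec:ess}
A vertex $v$ is \defn{essential} in $H$ if $\nu(H-v)<\nu(H)$. Adapting a term of Frankl (see~\cite{FW25}), we call a colouring \defn{$\vt$-resilient} if $\nu(G_j-v)=\nu(G_j)=s_j$ for all $j$ and $v$.

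\begin{lemma}[Reduction]\label{lem:reduce}
A $\vt$-free colouring on $\Lambda_\vt+z$ vertices, where $z\ge1$, induces a $\vt'$-resilient colouring on some set of $\Lambda_{\vt'}+z$ vertices, for some $\vt'\le\vt$.
\end{lemma}
\begin{proof}
If the colouring is not resilient then $\nu(G_j-v)<s_j$ for some $j$ and $v$. Delete $v$, decrease $t_j$ by one, and repeat.
\end{proof}

\begin{lemma}[Resilient colours]\label{lem:res}
In a $\vt$-resilient colouring, $|G_j|\le k^2s_j^2n^{k-2}$ for all $j$.
\end{lemma}
\begin{proof}
Every edge of $G_j$ meets the $ks_j$ vertices of any maximum matching. Each vertex is avoided by some maximum matching, so has degree at most $ks_jn^{k-2}$. Now sum over the vertices of one maximum matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
Liu and Wang~\cite{LW20} proved that there is $C_0=C_0(k,\ell)$ such that $m_\ell(G)\le\varphi_\ell(s,n-s)$ whenever $\nu(G)\le s$, $s\ge\ell-k+1$ and $n\ge C_0s$. We induct on $\ell$ and then on $\Lambda$, taking $C$ large. As $\nu(G)\le\Lambda$, we may assume $\Lambda>n/C_0\ge C/C_0>\ell$.

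Suppose that $\nu(G_j-v)<s_j$ for some $j$ and $v$. We have $m_\ell(G)\le m_\ell(G-v)+m_{\ell-1}(G-v)$, where $m_{k-1}$ counts all $(k-1)$-sets. By induction this is at most $\varphi_\ell(\Lambda-1,z)+\varphi_{\ell-1}(\Lambda-1,z)=\varphi_\ell(\Lambda,z)$. Otherwise the colouring is resilient, and Lemma~\ref{lem:res} gives
\[
 m_\ell(G)\le|G|n^{\ell-k}\le\frac{k^2n^\ell}{C}<\left(\frac{n}{C_0\ell}\right)^\ell\le\binom\Lambda\ell\le\varphi_\ell(\Lambda,z).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:linear}}\label{sec:linear}
In this section we fix
\[
 t=t_1,\qquad r=60t,\qquad p=\frac1{1000t},\qquad\lambda=\frac p{1-p}.
\]
A set is \defn{independent} if it contains no edge, and \defn{dependent} otherwise. Let $X_x$ be the random set that contains each vertex independently with probability $x$. We will use Harris's inequality: decreasing events for $X_x$ are positively correlated.

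\subsection{A single colour}
The next lemma shows that each colour has an approximate cover of the right size. Its error is cubic in quantities that will later contribute a linear gain.

\begin{lemma}[Approximate covers]\label{lem:approx}
Let $H$ be a $k$-graph on more than $s$ vertices with $\nu(H)=s<t$ and no essential vertex. Put $\eps_v=\pr(X_{1/r}\cup\{v\}\text{ is independent})$, and let $S$ be a set of $s$ vertices with the smallest values of $\eps_v$. Then $\eps_v\ge2^{-k}$ for all $v$, and
\[
 \pr(X_p\sm S\text{ is dependent})\le0.15\,p\sum_{v\in S}\eps_v^3 .
\]
\end{lemma}
\begin{proof}
Take a maximum matching avoiding $v$. With probability $(1-1/r)^{ks}\ge2^{-k}$ the set $X_{1/r}$ avoids it too, and then $X_{1/r}\cup\{v\}$ is independent. This proves the first statement.

Partition the vertices uniformly at random into parts $P_1,\dots,P_r$, each distributed as $X_{1/r}$. For a decreasing family $\mathcal D$ we have
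\begin{equation}\label{eq:neg}
 \pr(P_1,\dots,P_i\in\mathcal D)\le\pr(P_1\in\mathcal D)^i.
\end{equation}
Indeed, $\pr(P_2,\dots,P_i\in\mathcal D\mid P_1)$ is increasing in $P_1$, so this follows from Harris's inequality and induction. Let $d(v)$ count the parts $P$ with $P\cup\{v\}$ dependent, and call $v$ \defn{good} if $d(v)\ge3t$.

Consider a set $S'$ of at most $t$ vertices, of which $g$ are good. Suppose that exactly $b$ parts $P$ have $P\sm S'$ dependent. Then $b\le s<t$, and at most $t$ parts meet $S'$. Avoiding all these parts, we can greedily assign distinct parts $P$ to the good $v\in S'$ with $P\cup\{v\}$ dependent. This gives $b+g$ disjoint edges, so
\begin{equation}\label{eq:bg}
 b+g\le s.
\end{equation}

We claim that $\eps_w\ge0.9$ for all $w\notin S$. If not, every $v\in S'=S\cup\{w\}$ has $\E d(v)>6t$. By \eqref{eq:neg} the variance of $d(v)$ is at most its mean, so Chebyshev's inequality gives $\pr(v\text{ is not good})\le4/\E d(v)<1/t$. Hence all $s+1$ vertices of $S'$ can be good at once, contradicting \eqref{eq:bg}.

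Write $\beta(x)=\pr(X_x\sm S\text{ is dependent})$. By \eqref{eq:neg} and Markov's inequality for $\binom{r-d(v)}{3}$, a vertex $v$ fails to be good with probability at most $\eps_v^3\binom{60t}{3}/\binom{57t+1}{3}\le1.2\eps_v^3$. Taking expectations in \eqref{eq:bg} with $S'=S$ gives
\begin{equation}\label{eq:beta}
 \beta(1/r)\le\frac{1.2}{r}\sum_{v\in S}\eps_v^3\qquad\text{and}\qquad\beta(1/r)\le\frac sr\le\frac1{60}.
\end{equation}

Now let $0<x\le1/r$, and let $f$ be the indicator of the increasing event that defines $\beta$. The probability $I_w$ that $w\notin S$ is pivotal for $f$ is at most $1-\eps_w\le0.1$. We use the following standard identities for the $x$-biased Fourier expansion (see~\cite[Section~8.4]{OD14}):
\[
 \beta'(x)=\sum_wI_w,\qquad\sum_R|R|\hat f(R)^2=x(1-x)\sum_wI_w,\qquad\hat f(\{w\})^2=x(1-x)I_w^2 .
\]
They give
\[
 2\beta(1-\beta)=2\sum_{R\ne\varnothing}\hat f(R)^2\le\sum_R|R|\hat f(R)^2+\sum_w\hat f(\{w\})^2\le1.1\,x\beta' .
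\]
As $\beta\le1/60$, we get $x\beta'\ge7\beta/4$, so $\beta(x)/x^{7/4}$ is non-decreasing. Since $pr\le1/16$, it follows that $\beta(p)\le pr\,\beta(1/r)/8$, and \eqref{eq:beta} completes the proof.
\end{proof}

\subsection{Combining the colours}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Suppose that $G$ has a $\vt$-free colouring and at most $\binom zk$ missing sets. Apply Lemma~\ref{lem:reduce}. If $\Lambda_{\vt'}=0$ then $G$ has an independent set of size $z$, so $G$ is the sparse construction. It therefore suffices to find a contradiction when the colouring is resilient, $\Lambda\ge1$ and all $s_j<t$. Note that $\lambda z\ge100k$. By the Kruskal--Katona Theorem, $G$ has at most $\binom zm$ independent sets of size $m$ for every $m\ge k$.

Apply Lemma~\ref{lem:approx} to each $G_j$, obtaining $S_j$ and numbers $\eps_{j,v}$. Order the $\Lambda$ pairs $(j,v)$ with $v\in S_j$ so that their numbers are $\eps_1\ge\dots\ge\eps_\Lambda\ge2^{-k}$. Put
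\[
 B=\sum_{i\le\Lambda}\eps_i^3>0,\qquad\Sigma_D=\sum_{i\le D}\eps_i .
\]
For $1\le D\le\Lambda$, choose a set $W$ of $z+D$ vertices avoiding the vertices of the last $\Lambda-D$ pairs. We will estimate
\[
 Z_D=(1+\lambda)^{-z}\sum_{I\subseteq W\text{ independent}}\lambda^{|I|}=(1-p)^{-D}\,\pr(X_p\cap W\text{ is independent}).
\]

Let $K_j\subseteq S_j$ consist of those $v$ for which $(j,v)$ is among the first $D$ pairs, and let $\beta_j$ be the probability that $X_p\sm S_j$ is dependent in $G_j$. As $W$ avoids $S_j\sm K_j$, the outcomes with $|X_p\cap K_j|\le1$ show that $X_p\cap W$ is independent in $G_j$ with probability at least
\[
 (1-p)^{|K_j|}\Big(1-\beta_j+\lambda\sum_{v\in K_j}\eps_{j,v}\Big)\ge(1-p)^{|K_j|}(1-\beta_j)\Big(1+\lambda\sum_{v\in K_j}\eps_{j,v}\Big).
\]
Both $\beta_j$ and $\lambda|K_j|$ are at most $1/999$. Harris's inequality and Lemma~\ref{lem:approx} now give
\begin{equation}\label{eq:lower}
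 \log Z_D\ge\lambda(0.99\,\Sigma_D-0.16B).
\end{equation}
In the other direction,
\begin{equation}\label{eq:upper}
 (1+\lambda)^zZ_D\le\sum_{m<k}\binom{z+D}{m}\lambda^m+\sum_{m\ge k}\binom zm\lambda^m .
\end{equation}

Suppose first that $D\le z$. Then $\binom{z+D}{m}-\binom zm\le D\binom{2z}{m-1}$, so
\[
 Z_D-1\le\lambda D\,\frac{4^k(1+\lambda/4)^{2z}}{(1+\lambda)^z}\le\lambda D\,4^ke^{-49k}\le0.09\,\lambda\Sigma_D .
\]
With \eqref{eq:lower} this gives $D\eps_D\le\Sigma_D\le B/5$.

Suppose next that $D>z$. Then \eqref{eq:upper} gives $\log Z_D\le k\log(1+2D/z)\le2k(D/z)^{1/3}$. With \eqref{eq:lower} and $k/\lambda\le z/100$ we obtain
\[
 \eps_D\le\frac{B}{5D}+\frac1{40}\left(\frac zD\right)^{2/3}.
\]

Put $b=2B/5$. We have shown that for each $D$ either $\eps_D\le b/D$, or $D>z$ and $\eps_D\le(z/D)^{2/3}/20$. In the second case we also have $\eps_D\le\eps_z\le b/z$. Hence
\[
 B\le\int_0^\infty\min\{1,b/x\}^3\,dx+\frac{b}{400z}\sum_{D>z}\left(\frac zD\right)^{4/3}\le\frac{3b}2+\frac{3b}{400}<B,
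\]
a contradiction.
\end{proof}

\section{Fractional colourings of triples}\label{sec:frac}
From now on $k=3$. In this section we solve the fractional version of Theorem~\ref{thm:three}. After comparing the three constructions, we treat one colour in Section~\ref{sec:blocks} and combine the colours in Section~\ref{sec:many}.

\subsection{Monotonicity}
Write $U(z,t_1,t_2)=\min\{U_\rS,U_\rD,U_\rM\}$. The leading terms of $6U_\rS$, $6U_\rD$ and $6U_\rM$ are
\[
 f_\rS(\zeta)=\zeta^3,\quad f_\rD(\zeta,x_1)=(\zeta+x_1)^3-27x_1^3,\quad f_\rM(\zeta,x_1,x_2)=u^3+6u^2(x_1+x_2)+24ux_1x_2,
\]
where now $u=\zeta-x_1-x_2$. Let $f(\zeta,x_1,x_2)$ be their minimum.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\zeta>0$, $\zeta\ge2\tau_1\ge2\tau_2\ge0$ and $0\le x_i\le\tau_i$. Write $f=f(\zeta,\tau_1,\tau_2)$.
\begin{enumerate}
\item $f_\rD(\zeta,x_1)\ge f$, with equality only if $x_1\in\{0,\tau_1\}$.
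\item $f_\rM(\zeta,x_1,x_2)\ge f$, with equality only if $x_1=x_2=0$, or $(x_1,x_2)=(\tau_1,\tau_2)$ and $\tau_2>0$.
\item $f(\zeta+\sigma,\tau_1,\tau_2)\ge f+\frac34\zeta^2\sigma$ for $\sigma\ge0$.
\item If $z\ge\max\{6,2t_1\}$, $t_1'\ge t_2'$ and $1\le t_i'\le t_i$, then $U(z,t_1',t_2')\ge U(z,t_1,t_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The derivative of $f_\rD$ in $x_1$ is a concave quadratic that is positive at $0$. So $f_\rD$ increases and then decreases, which proves (1).

The derivative of $f_\rM$ in $x_2$ is a strictly convex quadratic, equal to $-24x_1x_2\le0$ when $u=0$. So on $u\ge0$ the function $f_\rM$ increases and then decreases in $x_2$ (either phase may be empty), and likewise in $x_1$. Its minimum on $[0,\tau_1]\times[0,\tau_2]$ is thus attained only at corners. At $(0,0)$ it equals $f_\rS$. At $(y,0)$ or $(0,y)$ with $y>0$, writing $N=\zeta+y$, we have
\[
 f_\rM-f_\rS=y(3N^2-15Ny+17y^2),\qquad f_\rM-f_\rD(\zeta,y)=y^2(43y-12N).
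\]
The first is positive for $N\ge7y/2$ and the second for $N\le7y/2$. With (1) this proves (2).

Each of the three functions has derivative at least $3(\zeta-\tau_1)^2\ge\frac34\zeta^2$ in $\zeta$, which gives (3).

For (4) we use forward differences in the same way. Those of $U_\rD$ in $t_1$ form a concave quadratic that is positive at $t_1=1$, where $U_\rD=U_\rS$. Those of $U_\rM$ in either variable form a convex quadratic that is negative at the step from $u=1$ to $u=0$. It remains to consider $U_\rM$ at the corners $(t,1)$ and $(1,t)$. There it counts the missing triples of a single colour on $z+t-1$ vertices, so by \eqref{eq:frankl} it is at least the smaller of $U_\rS$ and the value of $U_\rD$ at $t$.
\end{proof}

\subsection{Blocks}\label{sec:blocks}
A \defn{block} is a triple $\va=(a_1,a_2,a_3)$ with $1>a_1\ge a_2\ge a_3\ge0$ and $a_1+a_2+a_3=1$. It is \defn{short} if $a_3=0$ and \defn{long} otherwise. Let $\vh=(\frac12,\frac12,0)$. For blocks $\va,\vb,\vc$, let $P(\va,\vb)$ count the pairs $(i,j)$ with $a_i+b_j\ge1$, and put $\Pi=P(\va,\vb)+P(\va,\vc)+P(\vb,\vc)$. The \defn{weight} of a \defn{cell} $(i,j,l)\in[3]^3$ is $a_i+b_j+c_l$. Let $T$ count the cells of weight at least $1$.

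\begin{lemma}[Three blocks]\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item $P(\vh,\vh)=4$, and $P(\vh,\vb)\le2$ for $\vb\ne\vh$. If $\va,\vb\ne\vh$ then $P(\va,\vb)\le3$.
\item $T+\Pi=32$ if all three blocks are $\vh$, $T+\Pi\le24$ if exactly two are, and $T+\Pi\le27$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P(\va,\vb)$ counts two pairs that differ in both coordinates, then both blocks are short. So if one block is long, the counted pairs form a star and $P\le3$. If both are short then $P=4$ requires $a_2+b_2\ge1$, that is, $\va=\vb=\vh$. Also, $P(\vh,\vb)$ is twice the number of $b_j\ge1/2$. This proves (1).

For (2), let $T^+$ count the cells of weight at least $1$ whose three entries are positive. Then $T+\Pi$ is the sum of $T^+$ and the three values of $P$, each taken twice if the remaining block is short.

\emph{Three short blocks.} Here $T^+\le8$ and $T+\Pi=T^++2\Pi$, so (2) follows from (1).

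\emph{Two short blocks $\va,\vb$.} Here $T+\Pi\le12+P(\va,\vb)+2P(\va,\vc)+2P(\vb,\vc)$, which is at most $24$ if $\va=\vb=\vh$ and at most $27$ otherwise.

\emph{One short block $\va$.} Write $Q=P(\vb,\vc)$. Then $T+\Pi=T^++2Q+P(\va,\vb)+P(\va,\vc)$ and $T^+\le18$. We may thus assume that $Q\ge2$ and $P(\va,\vb),P(\va,\vc)\ge1$, and it suffices to show $T^++2Q\le21$. If $b_1+c_1>1$, split the eight cells with $i\le2$ and $j,l\ge2$ into four antipodal pairs. Each pair has total weight $3-b_1-c_1<2$, so $T^+\le14$, as required. Otherwise $b_1+c_1=1$, and by symmetry we may assume that the star counted by $Q$ is centred at $b_1$. Then $c_2=c_1$, and $c_3=c_1$ if $Q=3$. We have $b_2,b_3<c_1$, and $a_2\le c_1$ as $P(\va,\vc)\ge1$. So the cell $(2,j,l)$ has weight less than $2c_1+c_3=1$ whenever $j\ge2$ and $c_l=c_3$. Hence $T^+\le16$, and $T^+\le12$ if $Q=3$.

\emph{No short block.} We may assume $\Pi\ge1$. Suppose that some $P$ equals $3$, say $a_1+b_3\ge1$. Split the cells into nine classes $\{(i+d,j+d,l+d):d\in\mathbb Z_3\}$. Each class has total weight $3$, and its cell using $a_1$ has weight above $1$. So $T\le18$, while $\Pi\le9$. Otherwise $\Pi\le6$, and we may assume $a_1+b_1\ge1$. Pair each cell $(2,j,l)$ having $j\ge2$ with $(3,5-j,l+1)$, reading $l$ modulo $3$. These six pairs each have total weight below $2$, so $T\le21$.
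\end{proof}

We call a measure $\pi$ on $[0,1)$ of mass $N$ \defn{tight} if
\[
 \pi=\int(\delta_{a_1}+\delta_{a_2}+\delta_{a_3})\,d\omega(\va)+(N-3x)\delta_0
\]
for some measure $\omega$ on blocks, of mass $x\le N/3$. Then $x=\int y\,d\pi$. Let $\Gamma(\pi)$ be the $\pi^{\otimes3}$-measure of the triples with sum at least $1$, and put
\[
 g_N(x)=\max\{27x^3,\ 12Nx^2-16x^3\}.
\]

\begin{lemma}[One colour]\label{lem:one}
Let $\pi$ be tight with $x>0$. Put $h=\omega(\{\vh\})/x$ and $\theta=\max\{2h-1,0\}$.
\begin{enumerate}
\item $\Gamma(\pi)\le g_N(x)$, with equality only if $\omega$ is concentrated on $\vh$ or on $(\frac13,\frac13,\frac13)$.
\item If $N\ge4x$ then $\Gamma(\pi)\le9Nx^2-9x^3+\theta(3Nx^2-7x^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho=N/x$. Then $\Gamma(\pi)/x^3$ is the expectation of $T+(\rho-3)\Pi$ for three independent blocks with law $\omega/x$. For three copies of $\vh$ this quantity is $12\rho-16$. In every other case $T+\Pi\le27$ and $\Pi\le9$. If $\rho\ge4$ it is then at most $9\rho-9<12\rho-16$. If $\rho<4$ it is at most $27$, with equality only if $T=27$, which forces all entries to be $1/3$. This proves (1).

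By Lemma~\ref{lem:blocks},
\begin{align*}
 \E(T+\Pi)&\le27+5h^3-9h^2(1-h)\le27+5\theta,\\
 \E P&\le4h^2+4h(1-h)+3(1-h)^2\le3+\theta .
\end{align*}
In each line the last inequality is clear for $h\le1/2$ and $h=1$, and follows by convexity in between. Hence $\Gamma(\pi)/x^3\le27+5\theta+3(\rho-4)(3+\theta)$, which is (2).
\end{proof}

\subsection{Many colours}\label{sec:many}
For a finite measure $\mu$ on $[0,1]^q$, let $F(\mu)$ be the $\mu^{\otimes3}$-measure of the triples whose sum has every coordinate below $1$. Write $\|y\|=\sum_jy_j$, and let $e_j$ be the unit vectors. We call $\mu$ \defn{reduced} if it is concentrated on $\{\|y\|<1\}$ and all its marginals are tight.

\begin{proposition}\label{prop:frac}
Let $\mu$ be reduced, of mass $N>0$. Put $x_j=\int y_j\,d\mu$ and $\zeta=N-\sum x_j$. If $x_1\ge\dots\ge x_q$ and $\zeta\ge2x_1$, then
\[
 F(\mu)\ge\min\{f_\rD(\zeta,x_1),f_\rM(\zeta,x_1,x_2)\}.
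\]
If equality holds, then either $\mu$ is concentrated on $\{0,e_1/3\}$ and $F(\mu)=f_\rD$, or $\mu$ is concentrated on $\{0,e_1/2,e_2/2\}$ and $F(\mu)=f_\rM$.
\end{proposition}
\begin{proof}
Scale so that $N=1$. Define $\Gamma_j,h_j,\theta_j$ from the $j$th marginal as in Lemma~\ref{lem:one}, all being $0$ if $x_j=0$. Then $F(\mu)\ge1-\sum\Gamma_j$. Put
\[
 r=\sum_{j\ge3}x_j,\qquad N_0=1-r\ge3x_1+x_2,\qquad\Phi=N_0^3-g_{N_0}(x_1)-g_{N_0}(x_2).
\]
As $N_0\ge4x_2$, we have $g_{N_0}(x_2)=12N_0x_2^2-16x_2^3$. If $g_{N_0}(x_1)$ also takes this form then $\Phi=f_\rM$. If $g_{N_0}(x_1)=27x_1^3$ then
\[
 \Phi-f_\rD=x_2(3N_0^2-15N_0x_2+17x_2^2),
\]
which is positive unless $x_2=0$. For $r=0$ the proposition now follows from Lemma~\ref{lem:one}(1). It remains to show that $F(\mu)>\Phi$ when $r>0$.

Write $x=x_3$. Then $0<x\le r\le1-4x$, so $x\le1/5$. The functions $\alpha(y)=9y-9y^2$ and $\beta(y)=3y-7y^2$ increase on $[0,1/5]$, and for $j\ge3$ Lemma~\ref{lem:one}(2) gives
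\[
 \Gamma_j\le x_j\big(\alpha(x_j)+\theta_j\beta(x_j)\big).
\]
For $j\le2$ we have $\Gamma_j\le g_1(x_j)\le g_{N_0}(x_j)+12rx_j^2$. If $x>1/7$ we can do better. Then $x_1\le(1-2x)/3<1/4$ and $x+x_1\le2/5$, so $\beta(x_j)\ge\beta(x)$ for $j\le2$. By Lemma~\ref{lem:one}(2), our bound on $\Gamma_1+\Gamma_2$ improves by
\[
 L=\beta(x)\sum_{j\le2}x_j(1-\theta_j).
\]
If $x\le1/7$ we put $L=0$.

Let $\xi=N_0-2x_1-2x_2$ and $d=x_1-x_2$, so $\xi\ge d\ge0$. Then
\[
 \tfrac32N_0^2-12(x_1^2+x_2^2)=12x_2\xi+6d(\xi-d)+\tfrac32\xi^2\ge12x\xi .
\]
Also $(1-N_0^3)/r-\frac32N_0^2=\frac32-\frac12r^2\ge\gamma:=1+4x-8x^2$. Combining these bounds gives
\begin{equation}\label{eq:master}
 F(\mu)-\Phi\ge r(\gamma+12x\xi)-\sum_{j\ge3}x_j\big(\alpha(x_j)+\theta_j\beta(x_j)\big)+L .
\end{equation}
Finally, as $\|y\|<1$ almost everywhere, the sets $\{y_j=1/2\}$ are disjoint up to null sets. Hence
\begin{equation}\label{eq:cap}
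 \sum_j2h_jx_j\le1 .
\end{equation}
Below, $\alpha$ and $\beta$ are evaluated at $x$.

\emph{Case 1: $x\le1/7$.} The right side of \eqref{eq:master} is at least $r(\gamma-\alpha-\beta)=r(1-8x+8x^2)\ge r/49$.

\emph{Case 2: $1/7<x\le7/40$.} As $\theta_j\le h_j$, \eqref{eq:cap} gives $\sum_j\theta_jx_j-x_1-x_2\le(r+\xi)/2$. Since $12rx\ge12x^2\ge\beta/2$, the right side of \eqref{eq:master} is at least
\[
 r(\gamma-\alpha-\beta/2)=r\left(1-\tfrac{13}2x+\tfrac92x^2\right)\ge r/3200 .
\]

\emph{Case 3: $x>7/40$.} Put $r'=r-x\le1-5x<1/8$. For $j\ge4$ we have $x_j<1/8$, so $\alpha(x_j)+\beta(x_j)\le5/4$. As $1-\theta_j=\min\{1,2(1-h_j)\}$, \eqref{eq:cap} gives
\[
 \sum_{j\le3}x_j(1-\theta_j)\ge\min\{x,\ 2(x_1+x_2+x)-1\}=x-r'-\xi .
\]
So the right side of \eqref{eq:master} is at least
\[
 x(\gamma-\alpha)+r'(\gamma-\beta-\tfrac54)+\xi(12rx-\beta).
\]
Here $12rx\ge12x^2\ge\beta$ and $\gamma-\beta-\frac54=x-x^2-\frac14\ge-x$. The expression is therefore at least $x(1-5x+x^2)-xr'\ge x^3$.

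In each case $F(\mu)>\Phi$.
\end{proof}

We write $\nu^*(H)$ for the fractional matching number of $H$. By duality, it is the least total weight of a \defn{fractional cover}, that is, a weighting of the vertices in $[0,1]$ that gives every edge weight at least $1$.

\begin{corollary}\label{cor:frac}
Let $H_1,\dots,H_q$ be $3$-graphs on the same $N$ vertices, with $\nu^*(H_1)\le\tau_1$ and $\nu^*(H_j)\le\tau_2\le\tau_1$ for $j\ge2$. Suppose that $\zeta=N-\sum\nu^*(H_j)$ is positive and at least $2\tau_1$. Then at least $f(\zeta,\tau_1,\tau_2)$ of the $N^3$ ordered triples of vertices are not edges of any $H_j$.
\end{corollary}
\begin{proof}
Choose optimal fractional covers $w_j$, and let $w=(w_1,\dots,w_q)$. If $\|w(v)\|\ge1$ for some $v$, delete $v$ and choose optimal covers again. This lowers $\sum\nu^*(H_j)$ by at least $1$, so it does not decrease $\zeta$.

When the process stops, $\mu=\sum_v\delta_{w(v)}$ is reduced. Indeed, by complementary slackness, an optimal fractional matching of $H_j$ uses only edges of $w_j$-weight exactly $1$ and saturates every vertex of positive weight, so it provides the measure $\omega$. The triples counted by $F(\mu)$ are not edges. Now apply Proposition~\ref{prop:frac} and Lemma~\ref{lem:mono}.
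\end{proof}

\section{Proof of Theorem~\ref{thm:three}}\label{sec:exact}
We first prepare two lemmas on a single colour. We then show that a counterexample must be close to one of the three constructions, and rule out each possibility.

\subsection{Two lemmas}
The first lemma is standard; compare~\cite[Lemma~3.2]{CLZ26}.

\begin{lemma}[Cleaning]\label{lem:clean}
For $\eps>0$ and $n$ large, every $n$-vertex $3$-graph $H$ has a subgraph $H'$ with $|H\sm H'|\le\eps n^3$ and $\nu^*(H')\le\nu(H)+\eps n$.
\end{lemma}
\begin{proof}
Apply the weak hypergraph regularity lemma (see~\cite{KNRS10}) with parameter $\eps'\ll\eps$. Let $H'$ consist of the edges crossing regular triples of clusters of density at least $2\eps'$. Suppose that an optimal fractional matching of $H'$ puts weight $\omega_R$ on the triple of clusters $R$. We greedily choose $\lfloor(1-\eps')\omega_R\rfloor$ disjoint edges across each $R$. An $\eps'$-fraction of each cluster always remains unused, so regularity supplies the next edge. Hence $\nu(H)\ge(1-\eps')\nu^*(H')-O(1)$.
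\end{proof}

For a vertex set $A$, let $\mathcal M(A)$ be the set of triples with at least two vertices in $A$.

\begin{lemma}[Majority colours]\label{lem:local}
Fix $c>0$. Consider a sequence of $3$-graphs $H$ on $n\to\infty$ vertices with no essential vertex, where $s=\nu(H)$ satisfies $cn\le s\le n/(3+c)$. Suppose that $|H\triangle\mathcal M(A)|=o(n^3)$ and $|A|=2s+o(n)$. Then for large $n$ we have $|H|\le|\mathcal M(A_0)|$, where $|A_0|=2s+1$.
\end{lemma}
\begin{proof}
All but $o(n)$ vertices lie in $o(n^2)$ triples of $H\triangle\mathcal M(A)$. Call these vertices typical, and let $A^*$ and $B^*$ be the sets of typical vertices inside and outside $A$. Put $\eta=c^2/9$. Set $w(v)=2$ if $v$ forms an edge with at least $\eta n^2$ pairs in $B^*$. Otherwise set $w(v)=1$ if $v$ forms an edge with at least $\eta n^2$ pairs in $A^*\times B^*$, and $w(v)=0$ if not. Then $w=1$ on $A^*$ and $w=0$ on $B^*$, so the total weight is $w(V)=2s+o(n)$.

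We claim that any matching $M_0$ of size $o(n)$ can be extended by
\begin{equation}\label{eq:extend}
 \lfloor(w(V)-w(M_0))/2\rfloor
\end{equation}
further edges, where $w(M_0)$ is the weight of the vertices it covers. First greedily cover each remaining atypical vertex of positive weight by an edge as in the definition of its weight. Each such edge has weight $2$, and only $o(n)$ vertices are used. Let $A'\subseteq A^*$ and $B'\subseteq B^*$ be the unused typical vertices, so $|B'|\ge(1+c/2)s$. Call a pair in $A'$ rich if it forms an edge with at least $(1+c/4)s$ vertices of $B'$. Each vertex of $A'$ lies in only $o(n)$ pairs that are not rich. By Dirac's Theorem there are $\lfloor|A'|/2\rfloor=s+o(n)$ disjoint rich pairs, and we extend them greedily into $B'$. This proves the claim.

Call an edge light if it has weight at most $1$, and put $d=2s+1-w(V)=o(n)$. By \eqref{eq:extend} with $M_0=\varnothing$ we have $d\ge0$. Also, there are no $d+1$ disjoint light edges, as they would extend to a matching of size $s+1$.

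Suppose that $w(v)=2$ for some $v$. Take a matching of size $s$ avoiding $v$, and let $M_0$ consist of its light edges. Then $2(s-|M_0|)\le w(V)-2-w(M_0)$, so \eqref{eq:extend} again gives a matching of size $s+1$. Hence all weights are $0$ or $1$.

The edges that are not light therefore lie in $\mathcal M(A^+)$, where $A^+=w^{-1}(1)$ has size $2s+1-d$. By the definition of $w$, each vertex lies in at most $3\eta n^2$ light edges. So there are at most $9\eta dn^2\le ds^2$ light edges. On the other hand, each of $d$ vertices added to $A^+$ enlarges $\mathcal M(A^+)$ by $(2s+o(n))(n-2s+o(n))\ge s^2$ triples.
\end{proof}

\subsection{Stability}
Suppose that Theorem~\ref{thm:three} is false. Then there is a sequence of $3$-graphs $G$ with $\vt$-free colourings, such that $z\to\infty$, $z\ge2t_1$, and fewer than $U(z,t_1,t_2)$ triples are missing. By Lemmas~\ref{lem:reduce} and~\ref{lem:mono}(4) we may assume that the colourings are $\vt$-resilient. We pass to subsequences freely. By Lemma~\ref{lem:res},
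\[
 9s_1\Lambda n\ge|G|>\binom n3-\binom z3\ge\frac\Lambda n\binom n3,
\]
so $s_1\ge n/60$ and $z\ge n/30$ for large $n$.

Let $m\ge2$ be least such that $s_j<10^{-5}n$ for all $j>m$. Then $m\le10^5$, so we may assume that $m$ is constant and that
\[
 z/n\to\zeta,\qquad s_j/n\to\tau_j\quad(j\le m),\qquad\sum_{j>m}s_j/n\to\sigma .
\]
For $j\le m$, Lemma~\ref{lem:clean} gives $G_j'\subseteq G_j$ with $|G_j\sm G_j'|=o(n^3)$, and a fractional cover $w_j$ of $G_j'$ of total weight at most $s_j+o(n)$. Write $w=(w_1,\dots,w_m)$. We may assume that $\frac1n\sum_v\delta_{w(v)}$ converges weakly to a probability measure $\mu$ on $[0,1]^m$. Let $\mu'$ be its restriction to $\{\|y\|<1\}$, and put $x_j=\int y_j\,d\mu'\le\tau_j$.

Let $\Psi$ be the limiting proportion of ordered triples that are not edges of any $G_j'$, and write $f=f(\zeta,\tau_1,\tau_2)$. By Lemma~\ref{lem:res} for the colours $j>m$,
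\begin{equation}\label{eq:psi}
 \Psi\le f+54\cdot10^{-5}\sigma .
\end{equation}

\begin{claim}\label{cl:reduced}
We have $\sigma=0$, $\int y_j\,d\mu=\tau_j$ for all $j$, and $\|y\|\le1$ for $\mu$-almost all $y$. Moreover, $\mu'$ is reduced and $\Psi=F(\mu)=F(\mu')=f$.
\end{claim}
\begin{proof}
Let $W=\{v:\|w(v)\|<1-\eps_n\}$, where $\eps_n\to0$ slowly enough that $\frac1n\sum_{v\in W}\delta_{w(v)}\to\mu'$. We may assume that $\nu^*(G_j'[W])/n\to x_j^*\le x_j$. Let $\zeta^*$ be the mass of $\mu'$ minus $\sum x_j^*$. Then
\begin{equation}\label{eq:slack}
 \zeta^*-\zeta=\sigma+\sum_j\Big(\tau_j-\int y_j\,d\mu\Big)+\int_{\|y\|\ge1}(\|y\|-1)\,d\mu+\sum_j(x_j-x_j^*),
\end{equation}
and every term on the right is non-negative. Corollary~\ref{cor:frac}, applied on $W$, gives $\Psi\ge f(\zeta^*,\tau_1,\tau_2)$; if $\zeta^*=2\tau_1$ this is trivial, as the right side vanishes. By Lemma~\ref{lem:mono}(3) and $\zeta\ge1/30$, we get $\Psi\ge f+(\zeta^*-\zeta)/1200$. Comparing with \eqref{eq:psi} shows that all terms in \eqref{eq:slack} vanish.

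Fix $j$, and let $\pi$ be the $j$th marginal of $\mu'$. Take an optimal fractional matching of $G_j'[W]$, map each edge to its sorted triple of $w_j$-weights, and scale by $1/n$. A weak limit $\omega$ of these measures has mass $x_j^*=x_j$ and is concentrated on triples with sum at least $1$. The sum of its three marginals is at most $\pi$. As $\int y\,d\pi=x_j$, almost every triple has sum exactly $1$, and the rest of $\pi$ is concentrated at $0$. So $\pi$ is tight, and $\mu'$ is reduced.

The set of triples measured by $F$ is open, so $F(\mu)\le\Psi\le f$. Proposition~\ref{prop:frac} and Lemma~\ref{lem:mono} give $f\le F(\mu')\le F(\mu)$, so equality holds throughout.
\end{proof}

By the equality cases of Proposition~\ref{prop:frac} and Lemma~\ref{lem:mono}, one of the following holds.
\begin{itemize}
\item[(S)] $\mu'=\zeta\delta_0$. Here $f=\zeta^3>0$, so $\zeta>2\tau_1$.
\item[(D)] $\mu'$ is concentrated on $\{0,e_i/3\}$, where $x_i=\tau_1$.
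\item[(M)] $\mu'$ is concentrated on $\{0,e_i/2,e_{i'}/2\}$, where $x_i=\tau_1$ and $x_{i'}=\tau_2>0$.
\end{itemize}
Call the colours $i$ and $i'$ appearing here \defn{principal}. As $x_j\le\tau_j$, they are colours with the largest values of $\tau_j$, and they satisfy $x_j=\tau_j$. So the principal coordinates vanish almost everywhere on $\{\|y\|=1\}$.

Let $(y',y'')$ be $(0,0)$, $(e_i/3,e_i/3)$ or $(e_i/2,e_{i'}/2)$ in the three cases; these are atoms of $\mu'$. For almost every $y$ with $\|y\|=1$ that is not a unit vector, $y+y'+y''$ has every coordinate below $1$. As $F(\mu)=F(\mu')$, such $y$ form a null set. Therefore
\[
 \mu=\mu'+\sum_{j\text{ not principal}}\tau_j\delta_{e_j}.
\]

Assign each vertex $v$ to the atom of $\mu$ nearest to $w(v)$, and call the resulting sets \defn{classes}. Let $G_j^\circ$ consist of the triples whose three atoms sum to at least $1$ in coordinate $j$. For all but $o(n)$ vertices, $w(v)$ is within $o(1)$ of its atom, so $|G_j\sm G_j^\circ|=o(n^3)$. As $\Psi=F(\mu)$, almost all triples of $\bigcup G_j^\circ$ lie in $\bigcup G_j'$. Hence
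\begin{equation}\label{eq:only}
 \text{$G_j$ contains all but $o(n^3)$ of the triples that lie in $G_j^\circ$ and in no other $G_l^\circ$.}
\end{equation}

\subsection{The exact bound}
\begin{claim}\label{cl:nostar}
If $j\le m$ is not principal then $\tau_j=0$.
\end{claim}
\begin{proof}
Suppose that $\tau_j>0$. Let $B_1,B_2$ be two halves of the class of $y'=y''$ in cases (S) and (D), and the classes of $y'$ and $y''$ in case (M). Their sizes are asymptotically at least $\zeta n/2$, $3\tau_1n/2$ or $2\tau_2n$, respectively. In each case $|B_1|,|B_2|\ge s_j+\Omega(n)$.

By \eqref{eq:only}, the class of $e_j$ contains a set $Y$ of $s_j-o(n)$ vertices, with $|Y|\le s_j$, each forming an edge of $G_j$ with all but $o(n^2)$ pairs in $B_1\times B_2$. Any matching of size $s_j-|Y|+1=o(n)$ in $G_j-Y$ could be greedily extended by an edge through each vertex of $Y$, which is impossible. So $\nu(G_j-Y)\le s_j-|Y|$. Then every vertex of $Y$ is essential in $G_j$, contradicting resilience.
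\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
As $\tau_1>0$, Claim~\ref{cl:nostar} rules out case (S). It also shows that the principal colours are $1$ in case (D), and $1,2$ in case (M). Let $\Lambda'$ be the sum of $s_j$ over all other colours. Then $\Lambda'=o(n)$, so by Lemma~\ref{lem:res} these colours have $o(n^2)\Lambda'$ edges in total.

In case (D) we have $n=z+s_1+\Lambda'$, and \eqref{eq:frankl} gives
\[
 \binom n3-|G_1|\ge\min\{U_\rS,U_\rD\}+\Lambda'\binom z2 .
\]

In case (M) we have $n=z+s_1+s_2+\Lambda'\ge3s_1+s_2$ and $s_2=\Omega(n)$. By \eqref{eq:only}, Lemma~\ref{lem:local} applies to $G_1$ and $G_2$. Thus $|G_j|\le|\mathcal M(A_j)|$ for disjoint sets $A_j$ of size $2t_j-1$, $j=1,2$. The families $\mathcal M(A_1)$ and $\mathcal M(A_2)$ are disjoint, so
\[
 \binom n3-|G_1|-|G_2|\ge U_\rM+\Lambda'(2t_1-1)(2t_2-1).
\]

In both cases the coefficient of $\Lambda'$ is $\Omega(n^2)$. Hence for large $n$ at least $U(z,t_1,t_2)$ triples are missing from $G$, a contradiction.
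\end{proof}

\section{Concluding remarks}
\paragraph{Higher uniformity}
For $k\ge4$ our results leave open the window $(k-1)t_1<z<10^5kt_1$. The natural question is whether, for fixed $k$ and large $t_1$, some $G_{n,\vd}$ is always extremal there. This holds for one colour by~\cite{CSW26}, for $k=2$ by~\cite{OR24}, and for $k=3$ by Theorem~\ref{thm:three}. Our proof for triples relies on the union bound over colours being exact for the majority construction. For larger $k$ the colours of $G_{n,\vd}$ can overlap even when no $d_j$ equals $1$.

\paragraph{The constants}
We have not optimised the constant $10^5$, but it cannot be replaced by $1$. For $q=k\ge5$, $n=3k$ and $\vt=\vd=(2,\dots,2)$, we have $z=kt_1$, and $G_{n,\vd}$ misses only $3^k<\binom{2k}{k}$ sets. The compactness argument gives no explicit value of $z_0$, and we do not know whether Theorem~\ref{thm:three} holds without this restriction.

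\paragraph{Counting cliques}
For $\ell>k\ge3$ we have treated only the range of Theorem~\ref{thm:cliques}. It would be interesting to decide whether the three constructions of Theorem~\ref{thm:three} also maximise $m_\ell$ for $k=3$, fixed $\ell$ and large $t_1$.

\end{document}
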